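\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\Ha{\mathcal H}
\def\Ka{\mathcal K}
\def\Fe{\mathcal F}
\def\Me{\mathcal M}
\def\Ne{\mathcal N}
\def\Ae{\mathcal A}
\def\Ie{\mathcal I}
\def\Ve{\mathcal V}
\def\Xe{\mathcal X}
\def\bV{\mathbf V}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\spn{{\rm span}\,}
\def\Tr{\mathrm{Tr}\,}
\def\ketbra#1#2{|{#1}\rangle\langle{#2}|}

\title{On period and memory of a recurrent quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study irreducible quantum channels on a separable Hilbert space which are recurrent but
need not have an invariant state. By Orey's theorem, an irreducible recurrent Markov chain
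eventually forgets everything except its position in a finite cycle. We prove the same for a
channel if two of its powers share a Kraus operator. This covers all open quantum walks with a
finite dimensional site. Our main result is that in general no such theorem holds. There is an
irreducible recurrent channel with trivial decoherence free algebra, and so without cycles,
which stores any number of qubits forever with arbitrarily small error.
\end{abstract}

\section{Introduction}

A central problem about a quantum channel $\Phi$ is to find out what is left of an initial state
after many iterations. The theory of environmental decoherence \cite{BO} proposes an answer: the
surviving information is carried by the decoherence free algebra (DFA), on which all powers of
$\Phi$ are multiplicative. For an irreducible channel, this algebra is expected to describe the
cycles of the evolution.

In finite dimension the picture is well understood. The cycles are given by the
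Perron--Frobenius theory of \cite{EHK}, and the peripheral eigenvectors determine how much
classical or quantum information can be stored for an unlimited time \cite{FRT,SD}. In infinite
dimension, the known results require an invariant state. Building on the splitting studied in
\cite{BGKS}, Carbone and Jen\v cov\'a \cite[proof of Theorem 1]{CJ} showed that, if there is a
faithful normal invariant state, the limiting distance between two evolving states is their
distance on the subalgebra of the DFA spanned by the peripheral eigenvectors. In particular,
\begin{equation}\label{eq:principle}
\text{states $\rho,\sigma$ which agree on the DFA satisfy }\
\lim_n\|\Phi_*^n(\rho-\sigma)\|_1=0 .
\end{equation}
See \cite{FG} for irreducible semigroups in continuous time. The authors of \cite{CJ} point out
the lack of a notion of period for general irreducible channels, and they end with an example
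which has no invariant state but whose DFA still consists of cycles.

The classical theory indicates how far \eqref{eq:principle} should extend. It fails for
transient chains, such as the lazy random walk on a free group. On the other hand, Orey's theorem
\cite{Or,BF} says that it holds for every irreducible \emph{recurrent} chain on a countable set,
whether or not there is an invariant probability. Counterexamples exist on diffuse measure
spaces \cite{Ro}, but they occur already with an invariant probability, and in that case
\eqref{eq:principle} shows that $B(\Ha)$ behaves like a countable set. Quantum recurrence has been
developed in \cite{FR,GK,CG,Gi}, where much of the classical potential theory is recovered. It is
known that the fixed points of a reducible recurrent channel may be non atomic \cite{Gi}. As far
as we know, the validity of \eqref{eq:principle} for recurrent channels has not been decided.

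We settle this question. On the positive side, Orey's theorem holds in full for an irreducible
recurrent channel as soon as two different powers have a Kraus operator in common: the period is
finite, the DFA is spanned by the cyclic projections, and \eqref{eq:principle} is true. One Kraus
operator of finite rank is enough for this. Our main result is that, without such an assumption,
the conclusion fails in a very strong way. \emph{There is an irreducible recurrent channel whose
multiplicative domain consists of the scalars, and which preserves quantum systems of every finite
dimension, with an error that is arbitrarily small uniformly in time.} Such channels can be found
close to any given one. So the cycles, the peripheral eigenvalues and the DFA of a recurrent
channel put no bound at all on the information that it retains.

Section \ref{sec:rec} fixes the notation and recalls what we need about recurrence.
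Section \ref{sec:cycles} contains the positive result (Theorem \ref{thm:orey}). Its proof adapts the
method of the zero-two law \cite{OS,Fo} to the sequences which form Arveson's asymptotic lift
\cite{Ar}. In Section \ref{sec:memory} we prove the main result (Theorem \ref{thm:main}). The
construction borrows approximation by periodic systems from ergodic theory, the encoding of a
state relative to a quantum reference frame \cite{BRS}, and an ordering of wreath products in the
spirit of Plante \cite{Pl}. Section \ref{sec:walks} treats open quantum walks and gives an example
with infinite period.

\section{Recurrence, multiplicative domain and fixed points}\label{sec:rec}

All Hilbert spaces are separable. A channel is a normal unital completely positive map $\Phi$ on
$B(\Ha)$, and $\Phi_*$ is its preadjoint on the trace class. We write
\[
\Phi(x)=\sum_{k\in\Ie}V_k^*xV_k
\]
with $\Ie$ countable. For a word $w=(k_1,\dots,k_n)$ we put $|w|=n$ and
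$V_w=V_{k_n}\cdots V_{k_1}$. The isometry
\[
\bV_n=\sum_{|w|=n}V_w\otimes|w\>:\ \Ha\to\Ha\otimes\ell^2(\Ie^n)
\]
dilates $\Phi^n$, and $\bV=\bV_1$.

We denote by $\Fe$ the set of fixed points, by $\Me=\Me(\Phi)$ the multiplicative domain, and by
$\Ne=\bigcap_n\Me(\Phi^n)$ the DFA, which is mapped into itself by $\Phi$. By
\cite[Proposition 2]{CJ},
\begin{equation}\label{eq:mult}
\Me=\{V_kV_l^*:\ k,l\in\Ie\}'.
\end{equation}
Let $\Ve_n$ be the set of operators $A$ such that $c\,\Phi^n-A^*\cdot A$ is completely positive for
some $c>0$. These are the multiples of the operators which occur in some Kraus form of $\Phi^n$.
Each $\Ve_n$ is a linear space, and $\Ve_m\Ve_n\subseteq\Ve_{m+n}$. Applying \eqref{eq:mult} to
$\Phi^n$ gives
\begin{equation}\label{eq:intertw}
xA=A\,\Phi^n(x),\qquad x\in\Ne,\ A\in\Ve_n .
\end{equation}

The channel is \emph{irreducible} if $0$ and $I$ are the only projections with $\Phi(Q)\ge Q$.
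Equivalently, the $V_k$ have no nontrivial common closed invariant subspace. Following
\cite{FR,GK}, it is \emph{recurrent} if $x=0$ is the only positive operator for which
$\sum_n\Phi^n(x)$ is bounded. A channel with a faithful normal invariant state is recurrent. The
next facts are essentially contained in \cite{FR,GK,Gi}; we give the short arguments.

\begin{prop}\label{prop:rec}
Let $\Phi$ be recurrent.
\begin{enumerate}
\item[(i)] If $y=y^*$ and $\Phi(y)\ge y$, then $y\in\Fe$. All peripheral eigenvectors belong to
$\Ne$, and $\Phi$ is irreducible if and only if $\Fe=\C I$.
\item[(ii)] If $\Phi$ is irreducible, its peripheral eigenvalues form a group and are simple. The
corresponding eigenvectors are multiples of unitaries.
\item[(iii)] If $\Phi$ is irreducible, then $\sum_n\Tr[\rho\,\Phi^n(x)]=\infty$ for every normal
state $\rho$ and every nonzero $x\ge0$.
\end{enumerate}
\end{prop}

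\begin{proof}
(i) For $x=\Phi(y)-y$ the series $\sum_n\Phi^n(x)$ telescopes, so $x=0$. If $\Phi(z)=\lambda z$
with $|\lambda|=1$, the Schwarz inequality allows us to apply this to $z^*z$ and $zz^*$. They are
therefore fixed, and $z\in\Ne$. So $\Fe$ is a von Neumann algebra, and its projections are exactly
those with $\Phi(Q)\ge Q$.

(ii) Now $z^*z$ and $zz^*$ are scalars. By (i), products and adjoints of peripheral eigenvectors
are again eigenvectors.

(iii) Put $s_n=\sum_{j<n}\Phi^j(x)$. The function $f(t)=t/(1+t)$ is operator monotone and operator
concave. Hence $f(s_n)$ increases to some $y\le I$, and
$\Phi(f(s_n))\le f(\Phi(s_n))\le f(s_{n+1})$. So $\Phi(y)\le y$, and $y$ is a scalar by (i). As
$(s_n)$ is unbounded, $y=I$. Finally $f(\Tr[\rho s_n])\ge\Tr[\rho f(s_n)]\to1$.
\end{proof}

\section{Cyclic decompositions without an invariant state}\label{sec:cycles}

A classical recurrent chain starts afresh whenever it returns to a given point. The following
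condition will replace this property.

\begin{defi}
A channel has \emph{overlapping powers} if $\Ve_m\cap\Ve_n\ne\{0\}$ for some $1\le m<n$.
\end{defi}

\begin{lemma}\label{lem:rank}
If $\Phi$ is irreducible and some $\Ve_m$, $m\ge1$, contains a nonzero operator of finite rank, then
$\Phi$ has overlapping powers.
\end{lemma}

\begin{proof}
Choose $m\ge1$ and $0\ne A\in\Ve_m$ of the least possible rank, and let $E=A\Ha$. For $n\ge m$
consider the linear space $\mathcal D_n=\{AB|_E: B\in\Ve_{n-m}\}$ of operators on $E$. We have
$\mathcal D_n\mathcal D_{n'}\subseteq\mathcal D_{n+n'}$. The rank of $ABA$ is $0$ or $\dim E$, so
every nonzero element of $\mathcal D_n$ is invertible. Over $\C$ this forces
$\dim\mathcal D_n\le1$.

Thus $n\mapsto\mathcal D_n$ is a homomorphism from the semigroup $\{n:\mathcal D_n\neq0\}$ to
$PGL(E)$. It extends to the subgroup of $\Z$ generated by this semigroup, which is cyclic. So all
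elements of all $\mathcal D_n$ are multiples of powers of a single operator, and they have a common
eigenvector $u$. Then $AV_wu\in\C u$ for every word $w$, and irreducibility gives $E=\C u$. Write
$A=\ketbra{u}{u'}$ and choose $w$ with $\<u',V_wu\>\ne0$. The operator $AV_wA\in\Ve_{2m+|w|}$ is a
nonzero multiple of $A$.
\end{proof}

\begin{thm}\label{thm:orey}
Let $\Phi$ be irreducible and recurrent, with overlapping powers. Then its peripheral eigenvalues
are the $d$-th roots of unity for some $d\ge1$. There are projections $Q_j$, $j\in\Z_d$, with sum
$I$, such that $\Phi(Q_j)=Q_{j-1}$ and $\Ne=\spn\{Q_j\}$. For every trace class $\varphi$,
\[
\lim_n\|\Phi_*^n(\varphi)\|_1=\sum_{j\in\Z_d}|\Tr[\varphi Q_j]| .
\]
\end{thm}

\begin{proof}
Take $0\ne A\in\Ve_m\cap\Ve_n$ and put $s=n-m>0$. Rescale $A$ so that, with $\Theta=A^*\cdot A$,
both $\Phi^m-\Theta$ and $\Phi^n-\Theta$ are completely positive. Call a bounded sequence
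$x=(x_t)_{t\ge0}$ in $B(\Ha)$ \emph{harmonic} if $\Phi(x_{t+1})=x_t$ for all $t$. We first show
that harmonic sequences have period $s$. It is enough to consider selfadjoint ones.

Let $S$ be the shift, $(Sx)_t=x_{t+1}$, and let maps on $B(\Ha)$ act on sequences termwise. Put
\[
R(z)=\tfrac13\big(z\Phi+z^m(\Phi^m-\Theta)+z^n(\Phi^n-\Theta)\big),\qquad J=\tfrac12(S^m+S^n).
\]
A harmonic sequence satisfies
\begin{equation}\label{eq:renewal}
x=R(S)x+\tfrac23\Theta Jx .
\end{equation}
Since $R(1)(I)=I-\frac23\Theta(I)$, the operators $R(1)^j(I)$ decrease to some $y\ge0$ with
$R(1)y=y$. Write $1-\frac13(z+z^m+z^n)=(1-z)q(z)$. The real polynomial $q$ has no zeros in the closed
unit disc, so $q(\Phi)$ is invertible. Moreover
\[
(\Phi-{\rm id})\,q(\Phi)y=\tfrac23\Theta(y)\ge0 .
\]
By Proposition \ref{prop:rec}, $\Theta(y)=0$ and $q(\Phi)y$ is a scalar. Hence $y$ is a scalar, and
so $y=0$.

It follows that $\Lambda=\frac23\sum_{j\ge0}R(S)^j\Theta$ is a unital positive map on bounded
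sequences, where the series converges termwise in the weak* topology. It commutes with $S$. Also
$\pm(R(S)^jx)_t\le\|x\|R(1)^j(I)\downarrow0$, so iterating \eqref{eq:renewal} gives $x=\Lambda Jx$.
Therefore $x=\Lambda^rJ^rx$ for every $r$, and
\[
\|x-S^sx\|\le\|(1-S^s)J^r\|\,\|x\|\le 2^{1-r}\binom{r}{\lfloor r/2\rfloor}\|x\|\longrightarrow0 .
\]

If $\Phi(z)=\lambda z$ with $|\lambda|=1$, the sequence $(\lambda^{-t}z)$ is harmonic, so
$\lambda^s=1$. The group of peripheral eigenvalues is thus generated by some $\omega=e^{2\pi i/d}$.
Choose a unitary $Z$ with $\Phi(Z)=\omega Z$ and $Z^d=I$. Its spectral projections
$Q_j=\frac1d\sum_{l=0}^{d-1}\omega^{-jl}Z^l$ belong to $\Ne$ and satisfy $\Phi(Q_j)=Q_{j-1}$. Every
fixed point of $\Phi^s$ is a sum of peripheral eigenvectors, so it lies in $\spn\{Q_j\}$.

Next let $x\in\Ne$ and $x'=x-\Phi^s(x)$. By \eqref{eq:intertw}, for every word $w$,
\[
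x'V_wA=V_wA\,\Phi^{|w|+m}(x)-V_wA\,\Phi^{|w|+n}(x)=xV_wA-xV_wA=0 .
\]
The ranges of the $V_wA$ span a dense subspace. So $x'=0$, and $\Ne=\spn\{Q_j\}$.

Finally, $\|\Phi_*^r(\varphi)\|_1$ is nonincreasing in $r$ and is at least
$\sum_j|\Tr[\varphi Q_j]|$. Choose contractions $y_r$ with
$\Tr[\varphi\,\Phi^r(y_r)]=\|\Phi^r_*(\varphi)\|_1$, and let $x_t$ be the weak* limit of
$\Phi^{r-t}(y_r)$ along a free ultrafilter in $r$. The sequence $(x_t)$ is harmonic, so $x_0$ is a
contraction fixed by $\Phi^s$. Hence
$\lim_r\|\Phi^r_*(\varphi)\|_1=\Tr[\varphi x_0]\le\sum_j|\Tr[\varphi Q_j]|$.
\end{proof}

\section{Memory without a decoherence free algebra}\label{sec:memory}

We now show that recurrence alone gives no control on the asymptotics. Let $\Omega_D$ be the
standard maximally entangled unit vector in $\C^D\otimes\C^D$.

\begin{defi}
An isometry $W:\C^D\to\Ha$ is an \emph{$\epsilon$-memory} for $\Phi$ if for every $n$ there is a
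completely positive trace preserving map $\mathcal R_n:B(\Ha)_*\to M_D$ such that
$\mathcal E_n=\mathcal R_n\circ\Phi_*^n(W\cdot W^*)$ satisfies
\[
\<\Omega_D,({\rm id}\otimes\mathcal E_n)(\ketbra{\Omega_D}{\Omega_D})\,\Omega_D\>\ge1-\epsilon .
\]
\end{defi}

The encoding and the error do not depend on $n$, and no correction is applied during the evolution.
For $D=2$, the images $\rho,\sigma$ of the two basis states satisfy
$\|\Phi_*^n(\rho-\sigma)\|_1\ge2-4\epsilon$ for all $n$.

\begin{thm}\label{thm:main}
There is a channel $\Phi$ on a separable Hilbert space $\Ha$ with the following properties.
\begin{enumerate}
\item[(i)] All powers of $\Phi$ are irreducible and recurrent.
\item[(ii)] $\Fe=\Ne=\Me=\C I$, and $1$ is the only peripheral eigenvalue.
\item[(iii)] For every $D\ge2$ and $\epsilon>0$, $\Phi$ has an $\epsilon$-memory of dimension $D$.
\end{enumerate}
Moreover, given any channel $\Psi$ on $B(\Ha_0)$ and $\delta>0$, we can arrange that
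$\Ha_0\subseteq\Ha$ and $\|\Phi_*(\rho)-\Psi_*(\rho)\|_1\le\delta$ for all normal states $\rho$ on
$\Ha_0$.
\end{thm}

The channel will be a limit of restrictions of channels with a large symmetry group. The symmetry
protects the memory, but it does not preserve the subspace to which we restrict. This is why it
need not show up in the DFA.

\subsection{Ordered systems}

We recognize memories by a form of the usual decoupling criterion \cite{SW}. Recall that the $D^2$
Weyl operators on $\C^D$ are the products of powers of the clock and shift matrices, and that the
average of $u^*au$ over them is $D^{-1}\Tr[a]\,I$.

\begin{lemma}\label{lem:dec}
Let $W:\C^D\to\Ha$ be an isometry. Suppose that $\|[W^*YW,u]\|\le\eta$ for every Weyl operator $u$
and every $Y=\bV_n^*(I\otimes b)\bV_n$ with $n\ge0$ and $\|b\|\le1$. Then $W$ is a $D\eta$-memory.
\end{lemma}

\begin{proof}
We may assume $D\eta<1$. Averaging gives $\|W^*YW-D^{-1}\Tr[W^*YW]I\|\le\eta$. Let
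$\tau=D^{-1}\sum_{i,j}\ketbra ij\otimes\tau_{ij}$ be the reduced state of
$\xi=(I\otimes\bV_nW)\Omega_D$ on $\C^D\otimes\ell^2(\Ie^n)$, and let $\bar\tau$ be its second
marginal. Since $\Tr[\tau_{ij}b]=\<j|W^*YW|i\>$, we have
$\|\tau_{ij}-\delta_{ij}\bar\tau\|_1\le\eta$. So $\|\tau-D^{-1}I\otimes\bar\tau\|_1\le D\eta$, and
the root fidelity of these two states is at least $1-D\eta/2$. By Uhlmann's theorem \cite{Uh}, some
isometry $\Ha\to\C^D\otimes\ell^2$ takes $\xi$ to a vector with at least this overlap with the
product of $\Omega_D$ and a purification of $\bar\tau$. Let $\mathcal R_n$ be this isometry followed
by the trace over $\ell^2$.
\end{proof}

\begin{defi}\label{def:ord}
An \emph{ordered system} consists of Kraus operators $(V_k)_{k\in\Ie}$ of a channel on $B(\Ka)$, a
nonzero closed subspace $\Ha\subseteq\Ka$, a countable solvable group $\Gamma$ with a left invariant
total order, and unitary representations $U_n$, $n\ge0$, of $\Gamma$ on $\Ka$, such that for all
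$k,n$ and $\gamma,\gamma'\in\Gamma$:
\begin{enumerate}
\item[(O1)] $V_k\Ha\subseteq\Ha$;
\item[(O2)] $V_kU_n(\gamma)=U_{n+1}(\gamma)V_k$;
\item[(O3)] $U_n(\gamma)\Ha\subseteq U_n(\gamma')\Ha$ whenever $\gamma\le\gamma'$;
\item[(O4)] the linear span $\Ae$ of $U_n(\Gamma)$ does not depend on $n$.
\end{enumerate}
We write $P$ for the projection onto $\Ha$. The \emph{restricted channel} is the channel on $B(\Ha)$
with Kraus operators $V_k|_\Ha$.
\end{defi}

By (O2), $\bV_nU_0(\gamma)=(U_n(\gamma)\otimes I)\bV_n$. Consequently
\begin{equation}\label{eq:commute}
\Ae\ \text{ commutes with every operator }\ \bV_n^*(I\otimes b)\bV_n .
\end{equation}

\begin{rem}\label{rem:tensor}
Any channel gives an ordered system with $\Ka=\Ha$ and trivial $\Gamma$. We can also add a noiseless
factor to an ordered system. The integer Heisenberg group $\Delta$ is nilpotent and left orderable,
and it acts on $\C^D$ through the clock and shift matrices. Take $\Ka\otimes\C^D$, $\Ha\otimes\C^D$,
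the operators $V_k\otimes I$, and the product representations of $\Gamma\times\Delta$, ordered
lexicographically with $\Gamma$ first. This is an ordered system with algebra $\Ae\otimes M_D$.
\end{rem}

\subsection{An order on the wreath product}

Let $\Gamma$ be as in Definition \ref{def:ord}, and let $G=\Z\wr\Gamma$. Its elements are pairs
$g=(f,v)$, where $f:\Gamma\to\Z$ has finite support and $v\in\Gamma$. The product is
\[
(f',v')(f,v)=(f'+f(v'^{-1}\,\cdot\,),\,v'v).
\]
The group $G$ is countable and solvable. We identify $v$ with $(0,v)$ and $f$ with $(f,1)$. Let
$\delta_v$ be the indicator function of $\{v\}$ and put $t=\delta_1\in G$, so that
$(f,v)t^{-1}=(f-\delta_v,v)$.

Order $\Z^2$ lexicographically, and compare two finitely supported functions $\Gamma\to\Z^2$ at the
largest point where they differ. These functions then form a totally ordered abelian group. We order
$G$ through the injection
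\[
g=(f,v)\ \longmapsto\ \hat g=(\delta_v,f):\Gamma\to\Z^2 .
\]
Define the \emph{height} $h(g)\in\Gamma\cup\{-\infty\}$ as the largest point of the support of
$\hat g$ if $\hat g>0$, and as $-\infty$ otherwise.

\begin{lemma}\label{lem:wreath}
\begin{enumerate}
\item[(i)] The order of $G$ is invariant under left multiplications and under right multiplication
by $t^{\pm1}$.
\item[(ii)] The height is nondecreasing, and $h(v)=v$ for $v\in\Gamma$.
\item[(iii)] Let $\lambda:\Gamma\to\Z$ have finite support with largest point $u$, and let
$\lambda(u)>0$. If $h(g)\ne-\infty$, then $h(\lambda gt^{-1})=\max(h(g),u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $(f',v')$ translates $\hat g$ by $v'$ and adds $(0,f')$. Both operations
preserve the order, because the order of $\Gamma$ is left invariant. Right multiplication by
$t^{\pm1}$ applies the order automorphism $(a,b)\mapsto(a,b\pm a)$ of $\Z^2$ to each value of
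$\hat g$, so it preserves order and height. This proves (i). For (ii) and (iii), note that on
positive functions the largest point of the support is nondecreasing, and that for a sum of two
positive functions it is the maximum of the two largest points.
\end{proof}

\subsection{The inductive step}

The next proposition is the core of the construction. It makes a prescribed vector almost recurrent
and almost puts its projection in the span of the operators in \eqref{eq:mult}. At the same time, it
changes the channel and the protected observables very little.

\begin{prop}\label{prop:step}
Consider an ordered system, a unit vector $\psi\in\Ha$, a finite set $\Xe\subset\Ae$ and
$0<\epsilon<1$. There are an ordered system, whose data we mark by primes, with $\Ie\subseteq\Ie'$,
and an isometry $\iota:\Ka\to\Ka'$ such that:
\begin{enumerate}
\item[(a)] $P'\iota=\iota P$;
\item[(b)] $\|\bV'\iota-(\iota\otimes I)\bV\|\le\epsilon$, and
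$\|V_k'^*\iota-\iota V_k^*\|\le\epsilon$ for $k\in\Ie$;
\item[(c)] for each $X\in\Xe$ there is $X'\in\Ae'$ with $\|X'\iota-\iota X\|\le\epsilon$ and
$\|X'^*\iota-\iota X^*\|\le\epsilon$;
\item[(d)] some finite real linear combination $B$ of the operators $V_k'P'V_k'^*$, $k\in\Ie'$,
satisfies $\|B\iota-\iota\ketbra\psi\psi\,\|\le\epsilon$;
\item[(e)] there is $n_0$ such that $\|x^{1/2}\iota\psi\|\le\epsilon$ for every positive
$x\in B(\Ha')$ with $\sum_{n=0}^{n_0}\Phi'^n(x)\le I$, where $\Phi'$ is the restricted channel.
\end{enumerate}
\end{prop}

The idea is as follows. The old system is encrypted by a group element $v$, which is held in
superposition in a new register. Every $L$ steps the old system is discarded. To bring $\psi$ back,
the channel must prepare it with the right encryption, but it may not read $v$. It therefore tries
the possible values $v_1<v_2<\dots$ at very different frequencies. A guess below $v$ is harmless, by
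(O3). A guess above $v$ is made only after many correct ones, and the height of the register is
raised before it is made.

\begin{proof}
\emph{Parameters.} Fix an integer $L\ge4\epsilon^{-2}$. By (O4), each $X\in\Xe$ has finite expansions
\begin{equation}\label{eq:expand}
X=\sum_\gamma\alpha_{p,\gamma}U_p(\gamma),\qquad p=0,\dots,L-1 .
\end{equation}
Since $\Gamma$ is amenable, there is a finite set $F=\{v_1<\dots<v_N\}\subseteq\Gamma$ such that,
for each $X\in\Xe$,
\begin{equation}\label{eq:folner}
\sum_{p,\gamma}|\alpha_{p,\gamma}|\,\big(|F\triangle F\gamma|/N\big)^{1/2}\le\epsilon .
\end{equation}
We also use integers $1=q_1<q_2<\dots<q_N$, each dividing the next. They will be chosen in the proof
of (e); nothing else depends on their values.

\medskip\noindent\emph{The channel.} Put
\[
\Ka'=\ell^2(\Z_{Lq_N})\otimes\ell^2(G)\otimes(\Ka\oplus\C^N).
\]
We call the three factors the clock, the register and the fibre. The \emph{phase}
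$p(\theta)\in\{0,\dots,L-1\}$ of a clock value $\theta$ is its residue modulo $L$. If
$p(\theta)=L-1$, we call $\theta$ a \emph{tick}. Its \emph{level} is the largest $c$ such that $Lq_c$
divides $\theta+1$. On the clock, let $S$ be the shift $|\theta\>\mapsto|\theta+1\>$, let $\Pi_p$
project onto the values of phase $p$, and let $\Xi_c$ project onto the ticks of level $c$.

On the register we use the unitaries
\[
T_c|g\>=|\lambda_c\,g\,t^{-1}\>,\qquad
\lambda_c=\sum_{b=1}^cq_b(\delta_{v_b}-\delta_{v_{b-1}}),\qquad c=1,\dots,N,
\]
where $\delta_{v_0}$ means $0$. The largest point of the support of $\lambda_c$ is $v_c$, and
$\lambda_c(v_c)=q_c>0$.

Let $r_1,\dots,r_N$ be the standard basis of $\C^N$. Complete it, by vectors of $\Ka$, to an
orthonormal basis $\{e\}$ of the fibre. Put $b(e)=b$ if $e=r_b$, and $b(e)=0$ if $e\in\Ka$. Extend
$V_k$ by zero on $\C^N$. The new Kraus operators are
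\begin{align}
V'_k&=S(I-\Pi_{L-1})\otimes I\otimes V_k,&&k\in\Ie,\label{K1}\\
V'_{(b,0)}&=(b+1)^{-1/2}\,S(I-\Pi_{L-1})\otimes I\otimes\ketbra{r_b}{r_b},&&1\le b\le N,\label{K2}\\
V'_{(b,c)}&=(b+1)^{-1/2}\sum_{p=1}^{L-1}\Pi_pS\otimes I\otimes\ketbra{U_p(v_c)\psi}{r_b},
&&1\le c\le b\le N,\label{K3}\\
V'_{[c,e]}&=S\,\Xi_c\otimes T_c\otimes\ketbra{r_{\max(c,b(e))}}{e},
&&1\le c\le N,\ \text{all } e.\label{K4}
\end{align}
The first three families contribute $I-\Pi_{L-1}$ to $\sum V'^*V'$, and the last one contributes
$\Pi_{L-1}$. So they define a channel.

\medskip\noindent\emph{The subspace.} For $u\in\Gamma$ put
\[
\Ha_p(u)=U_p(u)\Ha\oplus\spn\{r_b:v_b\le u\},
\]
and put $\Ha_p(-\infty)=\{0\}$. These subspaces of the fibre increase with $u$, by (O3). Define
\[
\Ha'=\bigoplus_{\theta,\,g}\ |\theta\>\otimes|g\>\otimes\Ha_{p(\theta)}(h(g)).
\]
We check (O1) on a summand with $h(g)=u\in\Gamma$. For \eqref{K1}, we have
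$V_kU_p(u)\Ha\subseteq U_{p+1}(u)\Ha$. A vector $r_b$ with $v_b>u$ is orthogonal to $\Ha_p(u)$, so in
the other three families only $v_b\le u$ matters. Then \eqref{K2} is clear. For \eqref{K3}, we have
$v_c\le v_b\le u$, so $U_p(v_c)\psi\in U_p(u)\Ha$. For \eqref{K4}, the new height is $\max(u,v_c)$ by
Lemma \ref{lem:wreath}(iii), and this admits the vector $r_{\max(c,b(e))}$.

\medskip\noindent\emph{The symmetry.} Let $\Gamma'=G\times\Z$, ordered lexicographically with $G$
first. Let $\pi(g)|g_0\>=|g_0g^{-1}\>$ be the right regular representation of $G$, and let $\nu(p,n)$
be the number of multiples of $L$ in $\{p-n+1,\dots,p\}$. Put
\[
U'_n(g,m)=\sum_{p=0}^{L-1}e^{2\pi im(p-n)/L}\;
\Pi_p\otimes\pi\big(t^{\nu(p,n)}g\,t^{-\nu(p,n)}\big)\otimes I .
\]
When $p$ and $n$ both increase by one ($p$ modulo $L$), the scalar factor is unchanged. The number
$\nu$ increases by one at a tick and is unchanged otherwise. Since $T_c\pi(g)=\pi(tgt^{-1})T_c$,
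(O2) follows.

If $g\le g'$, then $\pi(g')^{-1}\pi(g)$ sends $|g_0\>$ to $|g_0g^{-1}g'\>$, and $g_0g^{-1}g'\ge g_0$.
It does not decrease heights, so it maps $\Ha'$ into itself. Conjugation by $t$ preserves the order,
so (O3) holds. For every $n$, the span of $U'_n(\Gamma')$ is the span of the operators
$\Pi_p\otimes\pi(g)\otimes I$. This is (O4).

\medskip\noindent\emph{Proof of (a)--(d).} Define
\[
\iota\xi=(Lq_NN)^{-1/2}\sum_\theta\sum_{v\in F}|\theta\>\otimes|v\>\otimes U_{p(\theta)}(v)\xi .
\]
This is an isometry with $\|\Pi_p\iota\xi\|^2=\|\xi\|^2/L$. Since $h(v)=v$, (a) holds.

By (O2), for $k\in\Ie$ we have
\[
V'_k\iota=(I-\Pi_0)\iota V_k,\qquad V_k'^*\iota=(I-\Pi_{L-1})\iota V_k^* .
\]
The operators \eqref{K2} and \eqref{K3} vanish on $\iota\Ka$, and
$\sum_{c,e}\|V'_{[c,e]}\iota\xi\|^2=\|\xi\|^2/L$. So the norms in (b) are at most $\sqrt{2/L}$.

The vectors $(\Pi_p\otimes\pi(\gamma)\otimes I)\iota\xi$ and $\Pi_p\iota U_p(\gamma)\xi$ are given by
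the same sum, taken over $v\in F\gamma^{-1}$ and over $v\in F$ respectively. Their distance is at
most $(|F\triangle F\gamma|/N)^{1/2}\|\xi\|$, and the same bound holds for $\gamma^{-1}$. By
\eqref{eq:expand} and \eqref{eq:folner}, the operator
$X'=\sum_{p,\gamma}\alpha_{p,\gamma}\Pi_p\otimes\pi(\gamma)\otimes I$ satisfies (c).

Let $\Upsilon_b$ be the projection of the register onto $\{g:h(g)\ge v_b\}$. For $1\le c\le b\le N$,
\[
E_{b,c}:=(b+1)V'_{(b,c)}P'V_{(b,c)}'^*
=\sum_{p=1}^{L-1}\Pi_p\otimes\Upsilon_b\otimes\ketbra{U_p(v_c)\psi}{U_p(v_c)\psi}.
\]
Put $\Upsilon_{N+1}=0$, $E_{N+1,N}=0$ and $B=\sum_{c=1}^N(E_{c,c}-E_{c+1,c})$. Among the vectors
$|v\>$ with $v\in F$, the projection $\Upsilon_c-\Upsilon_{c+1}$ keeps only $|v_c\>$. Hence
$B\iota=(I-\Pi_0)\iota\ketbra\psi\psi$, which gives (d).

\medskip\noindent\emph{Proof of (e).} Fix $c$ and a residue $a$ modulo $Lq_c$ whose phase $p$ is not
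$0$. Let $\chi_a$ be the normalized sum of the clock vectors $|\theta\>$ with
$\theta\equiv a\pmod{Lq_c}$, and put
\[
y=y_{c,a}=\chi_a\otimes|v_c\>\otimes U_p(v_c)\psi\in\Ha'.
\]
Let $m\ge1$ and $n=mLq_c$. Delete from $\chi_a$ the values $\theta$ for which one of
$\theta-n,\dots,\theta-1$ is a tick of level greater than $c$. Call the resulting vector
$\chi_a^{(m)}$, and let $y^{(m)}$ be the corresponding part of $y$. At most $m$ out of every
$q_{c+1}/q_c$ consecutive values are deleted. So, with $q_{N+1}=\infty$,
\begin{equation}\label{eq:delete}
\|y-y^{(m)}\|^2\le mq_c/q_{c+1}.
\end{equation}
We claim that, for all positive $x\in B(\Ha')$,
\begin{equation}\label{eq:return}
\<y,\Phi'^n(x)y\>\ge\kappa_c\,\<y^{(m)},xy^{(m)}\>,\qquad\kappa_c=(N+1)^{-Lq_c}.
\end{equation}

We may assume $y^{(m)}\ne0$. Consider the initial values $\theta\equiv a$ which meet no tick of level
greater than $c$ in $n$ steps. All of them meet their ticks at the same steps and with the same
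levels. Call a word $w$ of length $n$ \emph{adapted} if its letters of type \eqref{K4} occur exactly
at these steps, with these levels. An adapted word annihilates the other clock values occurring in
$\chi_a$, so it turns $\chi_a$ into $\chi_a^{(m)}$.

It also fixes the register vector $|v_c\>$. Indeed, a tick of level $l$ sends $(f,v_c)$ to
$(f+\lambda_l-\delta_{v_c},v_c)$. Among $q_c$ consecutive ticks, exactly $q_c/q_b$ have level at least
$b$, for each $b\le c$. If none has level greater than $c$, their total effect on $f$ is
\[
\sum_{b=1}^c\frac{q_c}{q_b}\,q_b(\delta_{v_b}-\delta_{v_{b-1}})-q_c\delta_{v_c}=0 .
\]
Therefore $V'_wy=\chi_a^{(m)}\otimes|v_c\>\otimes A_wU_p(v_c)\psi$, where $A_w$ is the product of the
fibre operators along $w$.

The $A_w$, for adapted $w$, are the Kraus operators of a composition of $n$ channels on the fibre. So
$\|A_wU_p(v_c)\psi\|^2$ is a probability distribution on adapted words. The last $Lq_c$ steps contain
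a tick of level $c$, and the final step is not a tick because $p\ne0$. Just after this tick the fibre
is in a state $r_b$ with $b\ge c$, whatever happened before. Ticks do not decrease $b$. At any other
step, each of the letters $(b,0),\dots,(b,b)$ has conditional probability at least $1/(N+1)$. Hence,
with probability at least $\kappa_c$, the fibre stays in $\{r_b:b\ge c\}$ until the final step, and
the final letter has the form $(b,c)$. For such words $V'_wy$ is a multiple of $y^{(m)}$, and the
squared moduli of the coefficients add up to at least $\kappa_c$. This proves \eqref{eq:return}.

Now suppose that $\sum_{n=0}^{n_0}\Phi'^n(x)\le I$ with $n_0\ge M_cLq_c$, for some integer $M_c$. By
\eqref{eq:return}, $\<y^{(m)},xy^{(m)}\>\le(\kappa_cM_c)^{-1}$ for some $m\le M_c$. Since $x\le I$,
\eqref{eq:delete} gives
\[
\|x^{1/2}y_{c,a}\|\le(\kappa_cM_c)^{-1/2}+(M_cq_c/q_{c+1})^{1/2}.
\]
The number $\kappa_c$ does not depend on $q_{c+1},\dots,q_N$. For $c=1,\dots,N$ in turn, we can
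therefore choose first $M_c$ and then (if $c<N$) $q_{c+1}$ so that the right side is at most
$L^{-1}(Nq_c)^{-1/2}$. Put $n_0=\max_cM_cLq_c$. We have
\[
\iota\psi=\Pi_0\iota\psi+\sum_{c=1}^N\sum_a(NLq_c)^{-1/2}\,y_{c,a},
\]
with fewer than $Lq_c$ residues $a$ for each $c$. Thus $\|x^{1/2}\iota\psi\|\le2L^{-1/2}\le\epsilon$.
\end{proof}

\subsection{The limit channel}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We build ordered systems indexed by $j\ge0$, with data $\Ka_j$, $\Ha_j$, $P_j$, $\Ae_j$ and
$(V_k^{(j)})_{k\in\Ie_j}$, and with restricted channels $\Phi_j$. System $0$ is $\Psi$ with the
trivial group. Fix a sequence $(D_j)$ in which every integer $D\ge2$ occurs infinitely often.

To pass from $j$ to $j+1$, we first add a factor $\C^{D_j}$ as in Remark \ref{rem:tensor}. We
identify $\Ka_j$ with $\Ka_j\otimes|1\>$, which is exactly compatible with $V^{(j)}_k$,
$V_k^{(j)*}$, $P_j$ and $\Ae_j$. Then we apply Proposition \ref{prop:step} with data $\psi_j$,
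$\Xe_j$, $\epsilon_j$, and regard $\iota$ as an inclusion. Let $n_j\ge1$ be the integer in (e), and
let $C_j$ be the sum of the moduli of the coefficients in (d). The data are chosen as follows.
\begin{itemize}
\item Once $\Ha_j$ is constructed, we fix a countable dense subset of its unit sphere. Let
$\mathcal D$ be the union of these sets. We choose $\psi_j\in\Ha_j$, by a diagonal enumeration, so
that each element of $\mathcal D$ occurs infinitely often.
\item The set $\Xe_j$ consists of the operators $I\otimes u$, for the Weyl operators $u$ on
$\C^{D_j}$, and of the operators $X'\otimes I$, where $X'$ was produced by (c) in the previous step.
\item The $\epsilon_j$ decrease so fast that the tails $\eta_j=\sum_{i\ge j}\epsilon_i$ satisfy
\begin{equation}\label{eq:fast}
2\eta_0\le\delta,\qquad 2C_j\eta_{j+1}\le\epsilon_j,\qquad 2n_j^2\eta_{j+1}\le1 .
\end{equation}
This is possible because $C_j$ and $n_j$ are known before $\epsilon_{j+1}$ is chosen.
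\end{itemize}

Let $\Ha$ be the completion of $\bigcup_j\Ha_j$, and let $\Ie=\bigcup_j\Ie_j$. By (b), the isometries
$\bV^{(i)}$ converge in norm on each $\Ha_j$. The limit extends to an isometry
$\bV:\Ha\to\Ha\otimes\ell^2(\Ie)$, whose components $V_k$ define a channel $\Phi$. Since $\Ha_j$ is
invariant under the $V_k^{(j)}$, a telescoping sum gives
\begin{equation}\label{eq:close}
\big\|(\bV_n-\bV_n^{(j)})|_{\Ha_j}\big\|\le n\eta_j .
\end{equation}
The case $j=0$, $n=1$ is the last assertion of the theorem.

Let $k\in\Ie_j$ and $\xi\in\Ha_j$. By (a) and (b), the vectors $P_iV_k^{(i)*}\xi$, $i\ge j$, form a
Cauchy sequence with increments at most $\epsilon_i\|\xi\|$. Testing against $\bigcup_i\Ha_i$ shows
that the limit is $V_k^*\xi$. Together with \eqref{eq:close}, this gives
\begin{equation}\label{eq:close2}
\big\|(V_kV_k^*-V_k^{(j)}P_jV_k^{(j)*})|_{\Ha_j}\big\|\le2\eta_j,\qquad k\in\Ie_j .
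\end{equation}

\medskip\noindent\emph{Recurrence.} Let $x\ge0$ and suppose that $\sum_n\Phi^n(x)$ is bounded. After
rescaling, the sum is at most $\frac12I$. Let $x_j$ be the compression of $x$ to $\Ha_{j+1}$. By
\eqref{eq:close}, $\Phi_{j+1}^n(x_j)$ differs from the compression of $\Phi^n(x)$ by at most
$2n\eta_{j+1}\|x\|\le n\eta_{j+1}$. By \eqref{eq:fast}, $\sum_{n\le n_j}\Phi^n_{j+1}(x_j)\le I$. So
(e) gives $\<\psi_j,x\psi_j\>\le\epsilon_j^2$. Each $\psi\in\mathcal D$ equals $\psi_j$ for
arbitrarily large $j$, and hence $x=0$.

\medskip\noindent\emph{The multiplicative domain.} By (d), \eqref{eq:close2} and \eqref{eq:fast},
there is a finite real combination $B_j$ of the operators $V_kV_k^*$ such that
\[
\big\|(B_j-\ketbra{\psi_j}{\psi_j})|_{\Ha_j}\big\|\le2\epsilon_j .
\]
Let $x\in\Me$. By \eqref{eq:mult}, $\<\xi,xB_j\xi'\>=\<B_j\xi,x\xi'\>$ for all $\xi,\xi'$. Fix
$\xi,\xi'\in\bigcup_i\Ha_i$ and $\psi\in\mathcal D$, and let $j\to\infty$ along the indices with
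$\psi_j=\psi$. We find that $x$ commutes with $\ketbra\psi\psi$. Since $\mathcal D$ is dense in the
unit sphere, $x$ is a scalar.

Now (ii) follows from Proposition \ref{prop:rec}(i). If $\sum_n\Phi^{mn}(x)$ is bounded, so is
$\sum_n\Phi^n(x)$; hence every $\Phi^m$ is recurrent. Its fixed points are sums of peripheral
eigenvectors of $\Phi$, so they are scalars. Thus $\Phi^m$ is irreducible, and (i) holds.

\medskip\noindent\emph{Memory.} Define $W_j:\C^{D_j}\to\Ha_j\otimes\C^{D_j}\subseteq\Ha$ by
$W_j\zeta=\psi_j\otimes\zeta$, and let $u$ be a Weyl operator. The element $I\otimes u$ of $\Xe_j$
and its adjoint act on the range of $W_j$ as $u$ and $u^*$. Applying (c) repeatedly, we get for each
$i>j$ an element $X\in\Ae_i$ with
\[
\|XW_j-W_ju\|\le\eta_j,\qquad\|X^*W_j-W_ju^*\|\le\eta_j .
\]
Let $\|b\|\le1$ and $Y_i=\bV_n^{(i)*}(I\otimes b)\bV_n^{(i)}$. By \eqref{eq:commute}, $X$ commutes
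with $Y_i$. So both $W_j^*Y_iW_ju$ and $uW_j^*Y_iW_j$ are within $\eta_j$ of $W_j^*Y_iXW_j$. Keep $n$
and $b$ fixed and let $i\to\infty$. By \eqref{eq:close},
\[
\big\|[\,W_j^*\bV_n^*(I\otimes b)\bV_nW_j,\ u\,]\big\|\le2\eta_j .
\]
The bound does not depend on $n$. By Lemma \ref{lem:dec}, $W_j$ is a $2D_j\eta_j$-memory. Every $D$
equals $D_j$ for arbitrarily large $j$, which proves (iii).
\end{proof}

\medskip\noindent{\bf Conclusions.}
The channel of Theorem \ref{thm:main} has the same fixed points, cycles and DFA as a primitive channel
in finite dimension. By Proposition \ref{prop:rec}(iii), from any initial state it spends an infinite
expected time in every nonzero subspace. Nevertheless it violates \eqref{eq:principle} by almost the
maximal amount. It follows that it has no normal invariant state and, by Theorem \ref{thm:orey}, that
no two of its powers share a Kraus operator. Our construction uses infinitely many Kraus operators and
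gives memories with small, not zero, error. We do not know whether either feature is necessary.

\section{Application to open quantum walks}\label{sec:walks}

An open quantum random walk \cite{APSS} is a channel on $\Ha=\bigoplus_i\mathfrak h_i$, where $i$ runs
over a countable set of sites. Its Kraus operators are $V_{ji}=L_{ji}\otimes\ketbra ji$, with
$L_{ji}:\mathfrak h_i\to\mathfrak h_j$ and $\sum_jL_{ji}^*L_{ji}=I$. Let $P_i$ be the projection onto
$\mathfrak h_i$. Then $\Tr[\rho\,\Phi^n(P_i)]$ is the probability of finding the walker at $i$ after
$n$ steps. The convergence of such walks to an invariant state was studied in \cite{CP}. Theorem
\ref{thm:orey} covers the null recurrent case as well.

\begin{coro}\label{coro:walk}
Let $\Phi$ be an irreducible open quantum random walk and let $i$ be a site with
$0<\dim\mathfrak h_i<\infty$. Suppose that, for some initial state, the expected number of visits to
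$i$ is infinite. Then all conclusions of Theorem \ref{thm:orey} hold. In particular, if $d=1$, then
$\|\Phi_*^n(\rho-\sigma)\|_1\to0$ for any two normal states.
\end{coro}

\begin{proof}
The operators $V_{ji}$ have finite rank and are not all zero, so Lemma \ref{lem:rank} applies. It
remains to prove recurrence. The vectors $\xi$ for which $\sum_n\Phi^n(\ketbra\xi\xi)$ is bounded form
a linear space $\mathcal T$, invariant under the adjoints of the Kraus operators. If $\Phi$ is not
recurrent, then $\mathcal T\ne\{0\}$, and $\mathcal T$ is dense by irreducibility. Since
$\sum_jV_{ji}^*V_{ji}=P_i$, the spaces $V_{ji}^*\mathcal T$ span a dense subspace of
$\mathfrak h_i$, which is then all of $\mathfrak h_i$. So $\sum_n\Phi^n(P_i)$ is bounded, against the
assumption.
\end{proof}

When all sites are one dimensional, this is Orey's theorem. The corollary also applies to the
homogeneous walks on $\Z$ with local space $\C^2$ in the last example of \cite{CJ}. Whenever such a
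walk is recurrent, the DFA computed there contains everything that survives in the long run.

\subsection{An example with infinite period}

We end with a simple channel which shows that even the finiteness of the period can fail when the
position of the walker is not observed. On $\ell^2(\Z)$ let $S|j\>=|j+1\>$ and
$Z|j\>=e^{i\alpha j}|j\>$, with $\alpha/2\pi$ irrational. Take the Kraus operators
\[
V_k=3^{-1/2}S^kZ,\qquad k=-1,0,1 .
\]
On diagonal states, $\Phi_*$ acts as the lazy simple random walk, which is recurrent. So if $x\ge0$
and $\sum_n\Phi^n(x)$ is bounded, all diagonal entries of $x$ vanish. Thus $\Phi$ is recurrent.

By \eqref{eq:mult}, $\Me=\{S\}'\simeq L^\infty(\mathbb T)$. Since $\Phi(S)=e^{-i\alpha}S$, the channel
acts on this algebra as an irrational rotation. Hence $\Ne=\Me$ and $\Fe=\C I$, and $\Phi$ is
irreducible by Proposition \ref{prop:rec}. Its peripheral eigenvalues are dense in the circle. Here
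the long-lived observables $S^l$ still belong to the DFA. Theorem \ref{thm:main} shows that a recurrent
channel can also keep information of which the DFA carries no trace.

\end{document}
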